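\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\newlist{paragraphlist}{enumerate}{1}
\setlist[paragraphlist,1]{leftmargin=*,label={\bfseries \arabic*}}

\title{An elementary proof of Alesker's inequalities for mixed volumes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\qed{ Q.E.D. }

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
In 2020 S.~Alesker deduced three inequalities for mixed volumes from Kotrbat\'y's Hodge-Riemann relations for valuations. We give a short direct proof of these inequalities and of their equality cases. In each of them the difference of the two sides is turned into a sum of squares by expanding one explicit function in a power series.
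\end{abstract}

\section{Introduction.}\label{S:intro}
\begin{paragraphlist}
\item S.~Alesker \cite{alesker} discovered that the Hodge-Riemann relations for smooth valuations, due to J.~Kotrbat\'y \cite{kotrbaty}, lead to new inequalities between mixed volumes. In this note these inequalities are proven by classical convexity and calculus.

Throughout, $n\geq 2$, $B$ is the unit ball of $\RR^n$, a convex body is a non-empty compact convex set, smooth means $C^\infty$, and $K[i]$ stands for $i$ copies of $K$. For $x\in\RR^n$ put $\iota_1x=(x,0)$, $\iota_2x=(0,x)$, $\Delta x=(x,x)\in\RR^{2n}$. To convex bodies $A_1,\dots,A_{n-1}\subset\RR^n$ we attach two mixed volumes in $\RR^{2n}$:
$$V_\pm:=V(\iota_1A_1,\dots,\iota_1A_{n-1};\pm\iota_2A_1,\dots,\pm\iota_2A_{n-1};\Delta B[2]).$$
The following statement is Theorem 1.1 of \cite{alesker}, with the regularity assumptions in (1)(b) and (2)(b) dropped.

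\begin{theorem}\label{T:main}
(1) (a) For all convex bodies $A_1,\dots,A_{n-1}\subset\RR^n$,
$$V_+\geq V_-.$$

(b) If all $A_i$ coincide with a body $A$ having interior points, then equality holds precisely when $A$ is centrally symmetric.

(2) (a) Let $\gamma_n$ be the value of $(V_++V_-)/vol(B)^2$ for $A_1=\dots=A_{n-1}=B$. For all convex bodies $A_1,\dots,A_{n-1}\subset\RR^n$,
$$V_++V_-\leq\gamma_nV(A_1,\dots,A_{n-1},B)^2.$$

(b) If all $A_i$ coincide with a centrally symmetric body $A$ having interior points, then equality holds precisely when $A$ is a Euclidean ball.

(3) Suppose that $n\geq4$ and that $K_1,K_2,L_1,L_2\subset\RR^n$ are centrally symmetric convex bodies whose boundaries are smooth and have positive Gauss curvature. If
\begin{equation}\label{E:hyp}
S(K_1,K_2,B[n-3],\cdot)=S(L_1,L_2,B[n-3],\cdot),
\end{equation}
then
\begin{multline}\label{E:concl}
V(K_1[2],K_2[2],B[n-4])+V(L_1[2],L_2[2],B[n-4])\\
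\geq2V(K_1,K_2,L_1,L_2,B[n-4]).
\end{multline}
\end{theorem}

\begin{remark}
(1) The proof finds the equality cases in (1)(a) and (2)(a) for arbitrary $A_i$. Equality holds in (1)(a) if and only if the measure $S(A_1,\dots,A_{n-1},\cdot)$ is even, and in (2)(a) if and only if its even part is rotation invariant.

(2) By \cite{kw-harmonic}, part (3) remains true without central symmetry. That extension is not reproved here.
\end{remark}

\item The proof in \cite{alesker} uses the product and the convolution of smooth valuations together with Kotrbat\'y's theorem. The latter relies on the decomposition of even valuations under $SO(n)$ \cite{alesker-bernstein}, on the eigenvalues of the cosine transform on Grassmannians \cite{zhang}, and on computations of Bernig and Hug \cite{bernig-hug}. Kotrbat\'y and Wannerer \cite{kw-mixed} generalized the inequalities (1) and (2) by combining Alexandrov's elliptic operator with the Fourier transform of valuations. Later they proved the Hodge-Riemann relations with respect to the ball for all smooth valuations, by constructing highest weight vectors \cite{kw-harmonic}. Bernig, Kotrbat\'y and Wannerer \cite{bkw} treated general reference bodies by means of perturbation theory. All these results are more general than Theorem \ref{T:main}, and none of them is used below.

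Our argument is as follows. The number $V_+$ is a double integral over the sphere of $\theta\sin\theta$, where $\theta$ is the angle between two normals. Parts (1) and (2) are read off from the signs of the Taylor coefficients of this function in the variable $\cos\theta$. In part (3) the sphere is replaced by the Grassmannian of 2-planes, and the kernel is the product of the sines of the principal angles. We expand it into positive definite terms and terms which are annihilated by (\ref{E:hyp}).

The individual tools are old. Lemma \ref{L:angle} is a special case of the translative integral formula of Schneider and Weil \cite[Section 5.2]{schneider-weil}; we include a proof. Deriving positivity of a kernel on the sphere from its Taylor coefficients goes back to Schoenberg \cite{schoenberg}, and was applied to the kernel $\theta$ and its powers by Bilyk and Dai \cite{bilyk-dai} and by Tan \cite{tan}. Even valuations are represented by measures on Grassmannians in \cite{kotrbaty} as well. The expansion (\ref{E:D-series}) is a form of a classical identity for Legendre polynomials; it is also the $2\times2$ case of the zonal polynomial expansion of $\det(I-X)^{1/2}$ (see \cite[Chapter 7]{muirhead}), which suggested it. What appears to be new is that these tools suffice for Theorem \ref{T:main}.

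\item Section \ref{S:background} lists the textbook facts that we need. In Section \ref{S:proof} parts (1), (2), (3) are proven as Theorems \ref{T:odd}, \ref{T:even}, \ref{T:third} respectively.
\end{paragraphlist}

\section{Background.}\label{S:background}
\begin{paragraphlist}
\item The facts on convex bodies are taken from \cite{schneider}. The mixed area measure $\mu=S(A_1,\dots,A_{n-1},\cdot)$ on $S^{n-1}$ is symmetric, Minkowski multilinear and weakly continuous in the $A_i$. It satisfies
\begin{equation}\label{E:area}
V(A_1,\dots,A_{n-1},K)=\frac1n\int h_K\,d\mu,\qquad\int u\,d\mu(u)=0,
\end{equation}
where $h_K$ is the support function of $K$. For a measure $\rho$ on the sphere let $\check\rho$ be its image under $u\mapsto-u$; then $S(-A_1,\dots,-A_{n-1},\cdot)=\check\mu$. We abbreviate $S_A:=S(A[n-1],\cdot)$. If $A$ is an $n$-dimensional polytope, $S_A$ places the area of each facet at its outer unit normal.

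\begin{theorem}[{Minkowski's uniqueness theorem, \cite[Theorem 8.1.1]{schneider}}]\label{T:minkowski}
Two convex bodies $A,A'$ with interior points and with $S_A=S_{A'}$ are translates of each other.
\end{theorem}

\item Faces of polytopes will be relatively open, the relative interior being one of them. By $|F|$ we mean the volume of a face $F$ in its own dimension. By the Steiner formula, for a polytope $P\subset\RR^n$ the coefficient of $t^2$ in the polynomial $vol_n(P+tB)$ is
\begin{equation}\label{E:steiner}
\frac12\sum_{\dim H=n-2}\alpha(H)\,|H|,
\end{equation}
where $\alpha(H)$ is the angle of the two-dimensional normal cone of $P$ at the face $H$.

\item A finite signed measure $\rho_K$ on $S^{n-1}$ is said to generate the convex body $K$ if $h_K(x)=\int|\langle x,u\rangle|\,d\rho_K(u)$. For instance, the segment $[-w,w]$, $|w|=1$, is generated by the unit mass at $w$. The next two classical facts are needed only in part (3).

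\begin{theorem}[{\cite[Theorems 3.5.4 and 5.3.2]{schneider}}]\label{T:zonoid}
(1) If $K=-K$ and $h_K$ is smooth on $S^{n-1}$, then $K$ has a generating measure. This applies when $K=-K$ has smooth boundary of positive Gauss curvature.

(2) If $\rho_1,\dots,\rho_j$ generate $M_1,\dots,M_j$, where $j\leq n$, then
$$V(M_1,\dots,M_j,B[n-j])=\beta_{n,j}\int|u_1\wedge\dots\wedge u_j|\,d\rho_1(u_1)\cdots d\rho_j(u_j),$$
where the constant $\beta_{n,j}>0$ depends only on $n$ and $j$.
\end{theorem}

\item For a finite signed measure $\rho$ on a compact space $X$ and a continuous function $f$ on $X\times X$ put $I_\rho(f):=\iint f\,d\rho\,d\rho$. If $\Phi$ is a continuous map from $X$ to a Euclidean space, then
\begin{equation}\label{E:square}
I_\rho\big(\langle\Phi(\cdot),\Phi(\cdot)\rangle\big)=\Big|\int\Phi\,d\rho\Big|^2\geq0.
\end{equation}
In particular, for $X=S^{n-1}$,
\begin{equation}\label{E:moments}
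I_\rho(\langle u,v\rangle^k)=|m_k(\rho)|^2,\quad\mbox{where }m_k(\rho):=\int u^{\otimes k}\,d\rho(u).
\end{equation}
Polynomials are dense in $C(S^{n-1})$. Hence all $m_k(\rho)$ with odd $k$ vanish if and only if $\rho=\check\rho$, and all $m_k(\rho)$ with even $k\geq0$ vanish if and only if $\rho=-\check\rho$.
\end{paragraphlist}

\section{Proof of the main theorem.}\label{S:proof}
Let $\theta\in[0,\pi]$ denote the angle between unit vectors $u$ and $v$, and let $c_n:=((n-1)!)^2/(2n)!$.

\begin{lemma}\label{L:angle}
Let $A_1,\dots,A_{n-1}\subset\RR^n$ be convex bodies and $\mu=S(A_1,\dots,A_{n-1},\cdot)$. Then
$$V_+=c_nI_\mu(\theta\sin\theta),\qquad V_-=c_nI_\mu((\pi-\theta)\sin\theta).$$
\end{lemma}

{\bf Proof.} It is enough to show that for any convex bodies $K,L\subset\RR^n$
\begin{equation}\label{E:angle}
V(\iota_1K[n-1];\iota_2L[n-1];\Delta B[2])=c_n\iint\theta\sin\theta\,dS_K(u)\,dS_L(v).
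\end{equation}
Indeed, substitute $K=\sum\lambda_iA_i$, $L=\pm\sum\lambda_i'A_i$ and compare the coefficients of $\prod_i\lambda_i\lambda_i'$, noting that $v\mapsto-v$ changes $\theta$ to $\pi-\theta$.

By continuity we may take $K$ and $L$ to be $n$-dimensional polytopes. Put $P_z:=K\cap(L+z)$. The map $(p,q)\mapsto(p,p-q)$ preserves volume and takes $(K\times L)+t\Delta B$ onto $\{(p,z)\,|\,p\in P_z+tB\}$. Thus
\begin{equation}\label{E:fubini}
vol_{2n}(\iota_1K+\iota_2L+t\Delta B)=\int_{\RR^n}vol_n(P_z+tB)\,dz.
\end{equation}
The faces of $P_z$ are the non-empty sets $F\cap(G+z)$, where $F$ is a face of $K$ and $G$ is a face of $L$. The normal cone of such a face is the sum of the normal cones of $F$ and $G$; let $\alpha(F,G)$ be its angle when it is two-dimensional. If $F$ and $G$ are not transversal, then $F\cap(G+z)$ is empty for almost all $z$. So by (\ref{E:steiner}) the coefficient of $t^2$ in (\ref{E:fubini}) is
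\begin{equation}\label{E:sum-faces}
\frac12\sum_{F,G}\alpha(F,G)\int_{\RR^n}vol_{n-2}(F\cap(G+z))\,dz,
\end{equation}
the sum being over transversal pairs with $\dim F+\dim G=2n-2$.

If one of $F,G$ has dimension $n$, the integral equals $|F||G|$ by Fubini's theorem. Otherwise $F,G$ are facets whose outer normals make an angle $\theta\in(0,\pi)$. Then $\alpha(F,G)=\theta$ and the integral equals $|F||G|\sin\theta$. To see the latter, let $\bar p$ be the orthogonal projection of $p$ to the $(n-2)$-dimensional subspace parallel to both facets. The injective affine map $(p,q)\mapsto(\bar p,p-q)$ on $F\times G$ has Jacobian $\sin\theta$, and the fiber of its image over $z$ is congruent to $F\cap(G+z)$.

Now replace $K,L$ by $aK,bL$ with $a,b>0$. The term of $(F,G)$ in (\ref{E:sum-faces}) is multiplied by $a^{\dim F}b^{\dim G}$. Hence the coefficient of $a^{n-1}b^{n-1}t^2$ in $vol_{2n}(a\iota_1K+b\iota_2L+t\Delta B)$ is $\frac12\iint\theta\sin\theta\,dS_K\,dS_L$. By the definition of mixed volumes, this coefficient is also the left side of (\ref{E:angle}) divided by $2c_n$. \qed

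\begin{lemma}\label{L:series}
There are numbers $a_k,b_k>0$ such that, uniformly for $t\in[-1,1]$,
$$\sqrt{1-t^2}=1-\sum_{k\geq1}a_kt^{2k},\qquad\sqrt{1-t^2}\,\arcsin t=t-\sum_{k\geq1}b_kt^{2k+1}.$$
\end{lemma}

{\bf Proof.} Let $|t|<1$. The first formula is the binomial series. For the second one, observe that
$$\big(\sqrt{1-t^2}\,\arcsin t\big)'=1-\frac t{\sqrt{1-t^2}}\cdot\arcsin t,$$
and that both factors on the right are odd functions with all odd Taylor coefficients positive. Letting $t\uparrow1$ we get $\sum a_k=\sum b_k=1$, so the convergence is uniform on $[-1,1]$. \qed

\begin{theorem}\label{T:odd}
With $\mu$ as in Lemma \ref{L:angle},
$$V_+-V_-=2c_n\sum_{k\geq1}b_k|m_{2k+1}(\mu)|^2.$$
Consequently part (1) of Theorem \ref{T:main} holds.
\end{theorem}

{\bf Proof.} For $t=\langle u,v\rangle$ we have $(2\theta-\pi)\sin\theta=-2\sqrt{1-t^2}\,\arcsin t$, and $m_1(\mu)=0$ by (\ref{E:area}). So the identity follows from Lemmas \ref{L:angle}, \ref{L:series} and (\ref{E:moments}). It shows that $V_+\geq V_-$, with equality if and only if all odd moments of $\mu$ vanish, that is, $\mu=\check\mu$. In case (b) this reads $S_A=S_{-A}$, which by Theorem \ref{T:minkowski} means that $-A$ is a translate of $A$. \qed

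\begin{theorem}\label{T:even}
Let $\mu$ be as in Lemma \ref{L:angle}, and let $\sigma$ be the rotation invariant measure on $S^{n-1}$ of the same total mass. Then
$$V_++V_-=\gamma_nV(A_1,\dots,A_{n-1},B)^2-\pi c_n\sum_{k\geq1}a_k|m_{2k}(\mu-\sigma)|^2.$$
Consequently part (2) of Theorem \ref{T:main} holds.
\end{theorem}

{\bf Proof.} By Lemma \ref{L:angle}, $V_++V_-=\pi c_nI_\mu(\sin\theta)$. The measure $\rho:=\mu-\sigma$ has total mass zero, and $\int\sin\theta\,d\sigma(v)$ does not depend on $u$. Hence the cross terms vanish and
$$I_\mu(\sin\theta)=I_\sigma(\sin\theta)+I_\rho(\sin\theta)=I_\sigma(\sin\theta)-\sum_{k\geq1}a_k|m_{2k}(\rho)|^2,$$
by Lemma \ref{L:series} and (\ref{E:moments}). By (\ref{E:area}) the mass of $\sigma$ is $nV(A_1,\dots,A_{n-1},B)$. So $\pi c_nI_\sigma(\sin\theta)$ equals $V(A_1,\dots,A_{n-1},B)^2$ times a constant depending only on $n$. When all $A_i=B$ we have $\rho=0$, so this constant is $\gamma_n$.

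This proves the identity and the inequality (2)(a). Equality holds if and only if $\rho=-\check\rho$, that is, $\mu+\check\mu=2\sigma$. In case (b) the measure $\mu=S_A$ is even and non-zero, so the condition says that $S_A$ is the area measure of a ball. By Theorem \ref{T:minkowski} this happens exactly when $A$ is a ball. \qed

\medskip

Let us turn to part (3), so that $n\geq4$. Let $Gr$ be the Grassmannian of two-dimensional linear subspaces of $\RR^n$. For $E\in Gr$ let $p_E$ be the orthogonal projection onto $E$, and let $\xi_E=e_1\wedge e_2$ for an orthonormal basis $e_1,e_2$ of $E$. The sign of $\xi_E$ will play no role. Integrals over the unit circle $S(E)$ of $E$ are taken with respect to the uniform probability measure.

\begin{proposition}\label{P:grassmann}
Let $\nu$ be a finite signed measure on $Gr$ such that
\begin{equation}\label{E:primitive}
\int|\xi_E\wedge w|\,d\nu(E)=0\quad\mbox{for all }w\in S^{n-1}.
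\end{equation}
Then $I_\nu(|\xi_E\wedge\xi_F|)\geq0$.
\end{proposition}

{\bf Proof.} Given $E,F\in Gr$ with orthonormal bases $e_i$ and $f_j$, consider the $2\times2$ matrix $M=(\langle e_i,f_j\rangle)$. Then $M^TM$ is the matrix of the quadratic form $|p_Ew|^2$ on $F$. Let $x,y\in[0,1]$ be its eigenvalues. We have
$$\langle\xi_E,\xi_F\rangle^2=(\det M)^2=xy,\qquad|\xi_E\wedge\xi_F|^2=\det\begin{pmatrix}\mathrm{Id}&M\\M^T&\mathrm{Id}\end{pmatrix}=(1-x)(1-y).$$
For $k\geq0$ define a continuous function on $Gr\times Gr$, with values in $[0,1]$, by
$$Z_k(E,F):=\int_{S(F)}|p_Ew|^{2k}\,dw=\frac1{2\pi}\int_0^{2\pi}(x\cos^2\varphi+y\sin^2\varphi)^k\,d\varphi.$$

{\it Step 1: $I_\nu(Z_k)\geq0$ and $I_\nu(xyZ_k)\geq0$.} Put $T_k(E):=\int_{S(E)}u^{\otimes2k}\,du$. We have $\int_{S(E)}\langle u,w\rangle^{2k}\,du=d_k|p_Ew|^{2k}$, where $d_k>0$ is the mean value of $\cos^{2k}\varphi$. Therefore
\begin{align*}
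d_kZ_k&=\langle T_k(E),T_k(F)\rangle,\\
d_k\,xyZ_k&=\langle\xi_E\otimes\xi_E\otimes T_k(E),\ \xi_F\otimes\xi_F\otimes T_k(F)\rangle,
\end{align*}
and (\ref{E:square}) applies.

{\it Step 2: $I_\nu(Z_k)=0$ for all $k\geq0$.} The mean of $|\xi_E\wedge w|$ over $w\in S^{n-1}$ is a positive number independent of $E$. So (\ref{E:primitive}) gives $\nu(Gr)=0$, that is, $I_\nu(Z_0)=0$. Next, by Lemma \ref{L:series},
$$|\xi_E\wedge w|=\sqrt{1-|p_Ew|^2}=1-\sum_{k\geq1}a_k|p_Ew|^{2k}.$$
Averaging (\ref{E:primitive}) over $w\in S(F)$ and then integrating with respect to $d\nu(F)$, we obtain $\sum_{k\geq1}a_kI_\nu(Z_k)=0$. By Step 1 every term is non-negative, hence zero.

{\it Step 3: expansion of the kernel.} For $0\leq r<1$ put $D(r):=\sqrt{(1-rx)(1-ry)}$. Summing the geometric series, and using the formula for the area of an ellipse in polar coordinates, we get
$$\sum_{k\geq0}Z_kr^k=\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{(1-rx)\cos^2\varphi+(1-ry)\sin^2\varphi}=\frac1{D(r)}.$$
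Since $D^2=1-(x+y)r+xyr^2$, it follows that
$$2rD'-D=\frac{r(D^2)'-D^2}{D}=(xyr^2-1)\sum_{k\geq0}Z_kr^k.$$
The operator $2r\frac d{dr}-1$ multiplies $r^k$ by $2k-1$. Comparing Taylor coefficients, with $Z_{-2}=Z_{-1}=0$, we find
\begin{equation}\label{E:D-series}
D(r)=\sum_{k\geq0}\frac{xyZ_{k-2}-Z_k}{2k-1}\,r^k.
\end{equation}
For fixed $r<1$ this series converges uniformly on $Gr\times Gr$. By Steps 1 and 2,
$$I_\nu(D(r))=\sum_{k\geq2}\frac{r^k}{2k-1}\,I_\nu(xyZ_{k-2})\geq0.$$
Finally $0\leq D(r)\leq1$ and $D(r)\to|\xi_E\wedge\xi_F|$ as $r\uparrow1$, so the proposition follows by dominated convergence. \qed

\begin{theorem}\label{T:third}
Under the assumptions of part (3) of Theorem \ref{T:main}, the inequality (\ref{E:concl}) holds.
\end{theorem}

{\bf Proof.} Translate the four bodies so that they are centered at the origin. By Theorem \ref{T:zonoid}(1) they have generating measures. On the set of linearly independent pairs of unit vectors $(u_1,u_2)$ consider the signed measure
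$$|u_1\wedge u_2|\,d(\rho_{K_1}\times\rho_{K_2}-\rho_{L_1}\times\rho_{L_2}).$$
Let $\nu$ be its image on $Gr$ under the map $(u_1,u_2)\mapsto E=span(u_1,u_2)$. Note that $u_1\wedge u_2=\pm|u_1\wedge u_2|\,\xi_E$. By Theorem \ref{T:zonoid}(2) with $j=3$, for every $w\in S^{n-1}$,
\begin{multline*}
\beta_{n,3}\int|\xi_E\wedge w|\,d\nu(E)\\
=V(K_1,K_2,[-w,w],B[n-3])-V(L_1,L_2,[-w,w],B[n-3]).
\end{multline*}
The right side is zero by (\ref{E:area}) and (\ref{E:hyp}), so $\nu$ satisfies (\ref{E:primitive}). By Theorem \ref{T:zonoid}(2) with $j=4$, the left side of (\ref{E:concl}) minus its right side equals $\beta_{n,4}I_\nu(|\xi_E\wedge\xi_F|)$. This number is non-negative by Proposition \ref{P:grassmann}. \qed

\end{document}
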